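\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\epsilon}
\def\P{{\mathsf P}}
\def\E{{\mathsf E}}
\def\cg{{\mathcal G}}
\def\ce{{\mathcal E}}
\def\cm{{\mathcal M}}
\def\cc{{\mathcal C}}
\def\ct{{\mathcal T}}
\def\tct{\tilde{\mathcal T}}
\def\bg{\bar{\mathcal G}}
\def\bl{\bar\lambda}
\def\gw{{\mathrm{GW}}}
\def\poi{{\mathrm{Poi}}}
\def\dist{{\mathrm{dist}}}
\def\red{{\mathrm{red}}}
\def\blue{{\mathrm{blue}}}
\def\dmax{{d_{\max}}}
\newcommand{\head}[1]{\emph{\textbf{#1}}}

\title{Diffusion-Network Alignment: A Short Proof of the Explicit Probability Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Ying gave an efficient algorithm that aligns the tree traced by an independent cascade with a correlated Erd\H os--R\'enyi graph. They proved that with high probability it makes no false match, and that it matches each vertex with a probability bounded below by an explicit function of the depth. This paper gives a short proof of their theorem, for the same algorithm and under the same hypotheses. Their analysis of conditioned paths, their exploration processes and their coupling are replaced by the deletion of a single edge and a union bound over labeled trees. The error term improves from $O(n^{-\eps/3})$ to $O(n^{-\eta})$ for every $\eta<\eps$. As in the original proof, the power of the likelihood ratio test on Galton--Watson trees is taken from the work of Maier and Massouli\'e.
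\end{abstract}

\section{Introduction}

\head{Network alignment.}
In network alignment one observes two correlated graphs and tries to find out which vertex of one corresponds to which vertex of the other. The standard model is a pair of Erd\H os--R\'enyi graphs subsampled from a common parent~\cite{PG}. When the average degree is a large constant, efficient algorithms match a positive fraction of the vertices once the edge correlation exceeds $\sqrt\alpha$, where $\alpha\approx0.338$ is Otter's constant~\cite{Otter}. These algorithms either count trees~\cite{MWXY} or test whether two local neighborhoods are correlated~\cite{GLM,GMS,MM}.

\head{Diffusion-network alignment.}
Wang and Ying~\cite{WY} replaced one of the two graphs by the tree along which a cascade spreads through it. Their algorithm passes the outcomes of local tests up and down this tree. Their main theorem excludes false matches and bounds from below the probability of matching a vertex, conditionally on its depth.

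Two features make the theorem harder than a routine application of local convergence. First, the diffusion tree is not a local function of the graph, because a vertex can lose a child to a distant branch. Second, the event that a given vertex has a given depth is rare and is not monotone. Much of the long proof in~\cite{WY} deals with these two features.

\head{Our results.}
We prove the whole theorem, with a smaller error term, by means of three observations.
\begin{itemize}
\item \emph{Deleting an edge outside the diffusion tree does not change the tree.} In particular it preserves the depth of every vertex. One count of such deletions, made directly under the conditioning, rules out both short cycles and interference from other branches.
\item \emph{The false positive bound needs only one random tree.} The likelihood ratio has mean one even when one of its two arguments is held fixed. So the joint law of two tested trees is never needed, and neither is the law of the search tree in the reference network.
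\item \emph{An upper bound can replace the coupling.} A given labeled tree appears in the graph with probability at most $1+o(1)$ times its Galton--Watson weight. Summing over the trees that pass a test bounds the false positives. Summing over the trees on which the upward pass fails bounds the missed matches.
\end{itemize}

\head{Comparison to the original proof.}
The first observation replaces the analysis in~\cite{WY} of two overlapping conditioned paths, the use of Harris's inequality, and the bounds on sizes and cycles in the presence of a planted subgraph. The other two replace two sequential explorations, a layer-by-layer coupling and three Poisson approximation lemmas. One argument covers the root and all other depths.

We keep from~\cite{WY} the division into a correctness statement and an inclusion statement, the sufficient condition for correctness, and the Poisson recursion. We also use the same outside result on testing Galton--Watson trees (Fact~\ref{fact:power}). That result involves no graph, cascade or algorithm, and everything that does is proved here. Appendix~\ref{app:related} gives further attributions.

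\section{Model}

We recall the model of~\cite{WY}. The parameters $\lambda>0$ and $s,q\in(0,1]$ are constants, and $[n]=\{1,\dots,n\}$.

\head{Correlated graph pair.}
Start from a graph with law $\mathrm{ER}(n,\frac{\lambda}{ns})$ on $[n]$. Two independent subsamples of its edges, each with retention probability $s$, give $\cg_1$ and $\cg_2$. Renaming each vertex $u$ of $\cg_2$ as $\pi^*(u)$, for an independent uniform permutation $\pi^*$, gives $\tilde\cg_2$.

\head{Cascade and diffusion tree.}
Vertex $1$ is activated at time $0$. A vertex activated at time $k-1$ tries once, at time $k$, to activate each of its inactive neighbors in $\cg_1$. The trials succeed independently with probability $q$. Let $V_k$ be the set of vertices activated at time $k$, and let $V_{\le k}=V_0\cup\dots\cup V_k$. The diffusion tree $\ct$ has root $1$ and layers $V_k$. The parent of a vertex is the first of its successful activators, where each layer is ordered by parent and then by index. We observe $\ct$ and $\tilde\cg_2$ and seek $\pi^*(u)$ for $u$ in $\ct$.

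\head{Notation.}
The tree $\ct_{u,h}$ consists of $u$ and its descendants in $\ct$ at most $h$ levels below it. For $x\ne w$, the tree $\tct^{\setminus w}_{x,h}$ is the breadth-first search (BFS) tree of $\tilde\cg_2-w$ from $x$, stopped at depth $h$, with parents chosen by the rule above. The vertex set of a tree $t$ is $V(t)$. We put
\[
a=\lambda q,\qquad c=\lambda sq,\qquad \bl=a+\lambda-c .
\]

\section{Preliminary: Tree Correlation Tests}

\head{Poisson Galton--Watson trees.}
Let $\gw_{h,\mu}$ be the law of the Galton--Watson tree with offspring distribution $\poi(\mu)$, stopped at depth $h$ and viewed as an unlabeled rooted tree. Let $\rho$ be the survival probability for offspring mean $c$, so that $\rho=1-e^{-c\rho}$.

\head{Correlated trees.}
In a \emph{colored} graph each edge has one of three types: shared, red only, or blue only. A shared edge counts as both red and blue. For a vertex $z$ of a colored rooted tree $H$, let $H^\red_{z,h}$ be the tree formed by the descending red paths from $z$ of length at most $h$. Define $H^\blue_{z,h}$ in the same way.

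Let $\Gamma$ be the colored Galton--Watson tree, with root $o$, in which each vertex has independent $\poi(c)$, $\poi(a-c)$ and $\poi(\lambda-c)$ numbers of children along edges of the three types. Let $\mathbb P_h$ be the law of the pair of unlabeled trees $(\Gamma^\red_{o,h},\Gamma^\blue_{o,h})$. The two trees arise from a common $\gw_{h,c}$ tree by independent Poisson augmentations, so $\mathbb P_h$ is the law written $\mathbb P_h^{(\lambda/s,qs,s)}$ in~\cite{WY}. Its marginals are $\gw_{h,a}$ and $\gw_{h,\lambda}$.

\head{Likelihood ratio test.}
For rooted trees $t,\tilde t$ of depth at most $h$, with any labels ignored, let
\[
L_h(t,\tilde t)=\frac{\mathbb P_h(t,\tilde t)}{\gw_{h,a}(t)\,\gw_{h,\lambda}(\tilde t)} .
\]
For every \emph{fixed} $\tilde t$ and every $\theta>0$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\gw_{h,a}\{t: L_h(t,\tilde t)>\theta\}\le\frac1\theta\sum_t\frac{\mathbb P_h(t,\tilde t)}{\gw_{h,\lambda}(\tilde t)}=\frac1\theta .
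\end{equation}
For the power of the test we use the result of Maier and Massouli\'e on which~\cite{WY} also relies.

\begin{fact}[{\cite[Theorems 4.9 and 4.10]{MM}}]\label{fact:power}
Suppose $qs^2>\alpha$. There is a constant $\lambda_0=\lambda_0(s,q)$ such that, if $\lambda>\lambda_0$ and $c>1$, then for every sequence $\xi_h\to0$,
\[
\liminf_{h\to\infty}\mathbb P_h\big(\log L_h>\xi_h c^h\big)\ge\rho .
\]
\end{fact}

The version quoted in~\cite{WY} has a positive constant in place of $\xi_h$. We need only the weaker form above.

\section{The Algorithm and Main Results}

\subsection{The algorithm of Wang and Ying}

Fix $\eps\in(0,1)$ and set
\[
l=\lfloor\sqrt{\log n}\rfloor,\qquad l^+=\lfloor(\log n)^{3/4}\rfloor,\qquad
\dmax=\Big\lfloor\frac{(1-\eps)\log n}{\log a}\Big\rfloor,\qquad
\theta=\exp\Big(\frac{c^{\,l-1}}{\log n}\Big).
\]
A pair of trees \emph{passes} if $L_{l-1}>\theta$. The algorithm keeps a candidate set $\cm_u$, initially empty, for each $u\in V_{\le\dmax+1}$.

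Let $u'$ be a child of $u$ in $\ct$, and let $x'$ be a neighbor of $x$ in $\tilde\cg_2$. We call $(u',x')$ a \emph{strong witness} for $(u,x)$ if $x'\in\cm_{u'}$, and a \emph{weak witness} if $(\ct_{u',l-1},\tct^{\setminus x}_{x',l-1})$ passes. A strong witness has value $2$ and a weak witness has value $1$.

\textbf{\underline{Upward pass:}} For $k=\dmax,\dots,0$ and each $u\in V_k$, add to $\cm_u$ every $x$ such that $(u,x)$ has witnesses $(u_i,x_i)$ of total value at least $3$, with the $u_i$ distinct and the $x_i$ distinct. The three minimal cases, $1+1+1$, $2+1$ and $2+2$, are Criteria 1--3 of~\cite{WY}.

\textbf{\underline{Downward pass:}} For $k=1,\dots,\dmax+1$ and each $u\in V_k$, with parent $w$, add to $\cm_u$ every $x$ that has a neighbor $w'\in\cm_w$ such that $(\ct_{u,l-1},\tct^{\setminus w'}_{x,l-1})$ passes. This is Criterion 4 of~\cite{WY}.

\subsection{Main results}

Fix a small $\eps'>0$ and let $\beta=\rho-\eps'$. Put $p_{-1}=0$, and for $j\ge0$ let
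\[
p_j=\P(2Y+Z\ge3),\qquad Y\sim\poi(cp_{j-1}),\quad Z\sim\poi\big(c(\beta-p_{j-1})\big)\ \text{ independent}.
\]
This is the sequence of~\cite{WY}. We need $\eps'$ to be small only so that $p_j\le\beta$ for all $j$, which the definition itself requires. It is enough that $\eps'\le c\rho e^{-c\rho}$, since inductively $p_j\le\P(\poi(c\rho)\ge2)=\rho-c\rho e^{-c\rho}$.

\begin{theorem}\label{thm:main}
Suppose $qs^2>\alpha$, $\lambda sq>1$ and $\lambda>\lambda_0$, and fix $\eta\in(0,\eps)$. Uniformly over $v\in\{2,\dots,n\}$ and $d\in[\dmax]$, with $d'=\min(l^+,\dmax-d)$,
\begin{equation}\label{eq:vertex}
\P\big(\cm_v=\{\pi^*(v)\}\mid v\in V_d\big)\ge p_{d'}-O(n^{-\eta}).
\end{equation}
The root satisfies
\begin{equation}\label{eq:root}
\P\big(\cm_1=\{\pi^*(1)\}\big)\ge p_{l^+}-O(n^{-\eta}),
\end{equation}
and
\begin{equation}\label{eq:global}
\P\big(\cm_u\subseteq\{\pi^*(u)\}\text{ for all }u\in V_{\le\dmax+1}\big)\ge1-O(n^{-\eta}).
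\end{equation}
\end{theorem}

The case $\eta=\eps/3$ is Theorem 1 of~\cite{WY}.

\section{Proof Sketch of the Main Results}

Undo the permutation and superimpose $\cg_2$ and the edges of $\cg_1$ that can transmit the cascade. The part of $\ct$ that the algorithm reads has at most about $n^{1-\eps}$ vertices, and all balls of radius $O(l^+)$ have $n^{o(1)}$ vertices. These bounds fail with superpolynomially small probability. They therefore survive conditioning on $v\in V_d$, whose probability is only polynomially small.

\subsection{Global correctness property}

A false match requires either a short cycle near $\ct$ or two disjoint trees that pass the test. A short cycle contains an edge outside $\ct$. After we delete that edge, there are at most about $n^{1-\eps}$ places where it could have been, and putting it back costs a factor $O(1/n)$ in probability. To handle disjoint trees, we fix the search tree and sum Galton--Watson weights over the possible subtrees of $\ct$. By~\eqref{eq:markov} the sum is at most $1/\theta=n^{-\omega(1)}$.

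\subsection{Per-vertex inclusion guarantee}

The same deletion shows that short paths from $v$ to the part of $\ct$ that is read stay inside $\ct$. The algorithm then sees, below $v$, exactly the red and blue parts of one colored tree. The total weight of the colored trees on which it fails to match $v$ is at most $1-p_{d'}$, and a union bound finishes the proof.

The complete proof is in Appendices~\ref{app:notation}--\ref{app:ER}.

\section{Conclusion}

Given the power of the test on Galton--Watson trees, the guarantees of Wang and Ying follow from elementary counting, with error $n^{-\eps+o(1)}$. Like theirs, our lower bounds use only the upward pass. Their question of how much the downward pass adds is not addressed here.

\appendices

\section{Related Work}\label{app:related}

Matching vertices by comparing the trees that dangle from their neighbors goes back to Ganassali and Massouli\'e~\cite{GM}. The test with three dangling trees and likelihood ratios is due to Ganassali, Lelarge and Massouli\'e~\cite{GLM}. The threshold for the tree problem was found in~\cite{GMS} and extended to unequal degrees in~\cite{MM}. To control false positives, both~\cite{MM} and~\cite{WY} compare the joint law of two disjoint neighborhoods with a product law by exploring the graph. Cheng, Wang and Ying~\cite{CWY1,CWY2} have since applied tree tests to two fully observed graphs of growing degree. We know of no earlier proof of the theorem of~\cite{WY} other than the original one.

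Several of our steps are borrowed. Lemmas~\ref{lem:sufficient} and~\ref{lem:recursion} are from~\cite{WY} and are proved again here, the second by the same thinning argument. Our proof of the first is a weighted form of the argument of~\cite{GLM}. It rests on the remark, explicit in~\cite{CWY2}, that one path can account for at most two pairs of neighbors. The values $2$ and $1$ are those used in~\cite{WY} for the recursion. The live-edge description of the cascade is from~\cite{KKT}. Giving random labels to a Poisson branching process, as in Lemma~\ref{lem:weight}, is a device used by Norros and Reittu~\cite{NR}. Lemma~\ref{lem:E1} is a simple instance of the switching method, and Lemma~\ref{lem:size} uses the usual exponential moment bound for branching processes.

\section{Notation and the Live-edge Graph}\label{app:notation}

Condition on $\pi^*$ and restore the original names of the vertices of $\tilde\cg_2$, so that the correct match of $u$ is $u$. Ties in the BFS trees of $\cg_2$ are now broken by some fixed order of $[n]$, and nothing below depends on which.

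The cascade tries each edge at most once, so all its coins can be tossed in advance. Color red the edges of $\cg_1$ whose coins succeed, color blue the edges of $\cg_2$, and let $\bg$ be the resulting colored graph. Independently, each pair of vertices is a shared, red-only or blue-only edge with probability $c/n$, $(a-c)/n$ or $(\lambda-c)/n$. The tree $\ct$ is the BFS tree from $1$ of the red graph, which is the \emph{live-edge graph}. In a BFS tree the parent of a vertex is its first neighbor in the previous layer. Induction on the layers therefore gives two properties.
\begin{itemize}
\item[(T1)] Deleting from $\bg$ an edge that is not in $\ct$ leaves $\ct$ unchanged.
\item[(T2)] Whether a BFS tree stopped at depth $h$ equals a given labeled tree $t$ depends only on the pairs that contain a vertex of $t$ of depth less than $h$.
\end{itemize}

Fix $(v,d)$, either equal to $(1,0)$ or with $v\ne1$ and $d\in[\dmax]$. Write
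\[
\P_*=\P(\,\cdot\mid v\in V_d),\qquad d'=\min(l^+,\dmax-d).
\]
Throughout, the hypotheses of Theorem~\ref{thm:main} hold, $n$ is large, and all estimates are uniform in $(v,d)$. Let $N(u,k)$ be the set of vertices within distance $k$ of $u$ in $\bg$. Set
\[
D=\dmax+l,\qquad r=l+l^+,\qquad m=n^{(\eps-\eta)/3},\qquad K=n^{1-\eps}m .
\]
Then $r\ge2l$, $m\le K$ and $Km^2/n=n^{-\eta}$.

We use two elementary lemmas, both proved in Appendix~\ref{app:ER}. The first concerns the event
\[
\ce_0=\{|V_{\le D}|\le K,\text{ and }|N(u,2r)|\le m\text{ for all }u\in[n]\}.
\]

\begin{lemma}\label{lem:size}
We have $\P(\ce_0^c)\le n^{-\omega(1)}$ and $\P(v\in V_d)\ge n^{-O(1)}$. Hence $\ce_0^c$, like any event of probability $n^{-\omega(1)}$, also has $\P_*$-probability at most $n^{-\omega(1)}$.
\end{lemma}

For the second, let each pair in $[n]$ independently be an edge of type $i$ with probability $\mu_i/n$, and put $\mu=\sum_i\mu_i$. We need two cases: the red graph (one type, $\mu=a$) and $\bg$ (three types, $\mu=\bl$). Fix a root $u\in[n]$ and a depth $h$. Let $t$ range over the trees rooted at $u$ with $V(t)\subseteq[n]$, with typed edges, and with depth at most $h$. A vertex of $t$ is \emph{inner} if its depth is less than $h$. If $t$ has $k$ inner vertices, its \emph{weight} is
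\[
W(t)=e^{-\mu k}\prod_{\text{edges }f\text{ of }t}\frac{\mu_{\mathrm{type}(f)}}n .
\]
For $S\supseteq V(t)$, let $\cc(t,S)$ be the event that every edge of $t$ is present with its type and no inner vertex of $t$ has a neighbor outside $S$.

\begin{lemma}\label{lem:weight}
(a) For any property of unlabeled typed rooted trees, the total weight of the trees $t$ with that property is at most its probability for the Galton--Watson tree, stopped at depth $h$, in which each vertex has independent $\poi(\mu_i)$ numbers of children along edges of type $i$.

(b) If $|V(t)|\le m$ and $S$ is a fixed set with $|S|\le3K$, then $\P(\cc(t,S))\le(1+O(n^{-\eta}))\,W(t)$.
\end{lemma}

\section{Proof of the Main Theorem}

\begin{proposition}\label{prop:correct}
$\P_*(\cm_u\subseteq\{u\}\text{ for all }u\in V_{\le\dmax+1})\ge1-O(n^{-\eta})$.
\end{proposition}

\begin{proposition}\label{prop:include}
$\P_*(v\in\cm_v)\ge p_{d'}-O(n^{-\eta})$.
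\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two propositions give $\P_*(\cm_v=\{v\})\ge p_{d'}-O(n^{-\eta})$. For $v\ne1$ this is~\eqref{eq:vertex}. For $(v,d)=(1,0)$ we have $\P_*=\P$ and $d'=l^+$, so it is~\eqref{eq:root}, and Proposition~\ref{prop:correct} is~\eqref{eq:global}.
\end{proof}

\section{Proof of Proposition~\ref{prop:correct}}

Let $\ce_1$ be the event that both of the following hold.
\begin{itemize}
\item[(a)] For every $u\in V_{\le\dmax}$, the set $N(u,r)$ induces a tree in $\bg$.
\item[(b)] Every path of $\bg$ of length at most $r$ from $v$ to a vertex of $V_{\le D}$ is a path of $\ct$.
\end{itemize}
Part (b) is needed only for Proposition~\ref{prop:include}. Let $\ce_2$ be the event that, for all $u\in V_{\le\dmax+1}\setminus\{1\}$ and all $x\ne w$, the trees $\ct_{u,l-1}$ and $\tct^{\setminus w}_{x,l-1}$ have a common vertex whenever they pass.

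Proposition~\ref{prop:correct} follows from Lemma~\ref{lem:size} and the next three lemmas.

\begin{lemma}\label{lem:sufficient}
On $\ce_1\cap\ce_2$ we have $\cm_u\subseteq\{u\}$ for all $u\in V_{\le\dmax+1}$.
\end{lemma}

\begin{lemma}\label{lem:E1}
$\P_*(\ce_0\setminus\ce_1)=O(n^{-\eta})$.
\end{lemma}

\begin{lemma}\label{lem:E2}
$\P(\ce_0\setminus\ce_2)\le2n^3/\theta=n^{-\omega(1)}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:sufficient}}

Consider the first time that some $x\ne u$ is added to a set $\cm_u$.

Suppose this happens in the upward pass, with witnesses $(u_i,x_i)$. A strong witness has $x_i=u_i$, because all earlier matches are correct. For a weak witness, $\ce_2$ gives a vertex $z$ and two paths $u,u_i,\dots,z$ and $x,x_i,\dots,z$, each of length at most $l$. All these vertices lie in $N(u,2l)$, which induces a tree. Let $P$ be the path from $u$ to $x$ in this tree. We claim that
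\begin{equation}\label{eq:ends}
\text{the value of }(u_i,x_i)\text{ is at most }\mathbf 1\{u_i\in P\}+\mathbf 1\{x_i\in P\}.
\end{equation}
For a strong witness, $P$ is the path $u,u_i,x$, and the claim holds. For a weak witness, $u_i\notin P$ implies $\dist(x,z)>\dist(u,z)$, while $x_i\notin P$ implies $\dist(u,z)>\dist(x,z)$. These cannot both hold, which proves~\eqref{eq:ends}. But $P$ contains only one neighbor of $u$ and only one neighbor of $x$. The total value is therefore at most $2$, a contradiction.

Suppose instead that it happens in the downward pass, and let $w$ be the parent of $u$. Then $w'=w$, and $\ce_2$ gives two paths $w,u,\dots,z$ and $w,x,\dots,z$ of length at most $l$. They differ because $x\ne u$. This is impossible, since $N(w,r)$ induces a tree. \qed

\subsection{Proof of Lemma~\ref{lem:E1}}

For a colored graph $g$, let $F(g)$ be the set of pairs $\{x,y\}$ such that, in $g$,
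\[
x\in N(u,2r)\quad\text{and}\quad y\in N(u,2r)\cup N(v,2r)\qquad\text{for some }u\in V_{\le D}.
\]
Let $\mathcal A=\ce_0\cap\{v\in V_d\}$. For $g\in\mathcal A$ we have $|F(g)|\le2Km^2$.

We claim that every $g\in\mathcal A\setminus\ce_1$ has an edge $f$ outside $\ct$ with $f\in F(g-f)$. Suppose (a) fails at $u$. Take a shortest-path tree of $N(u,r)$ rooted at $u$, and one further edge inside $N(u,r)$. That edge and the two tree paths from $u$ to its ends form a connected graph with a cycle and at most $2r+1$ edges. Some edge $f$ of the cycle is not in $\ct$. Deleting $f$ keeps this graph connected, so both ends of $f$ remain within distance $2r$ of $u$. If instead (b) fails, let $f$ be an edge of the offending path that is not in $\ct$. After its deletion, one end is within distance $r$ of $v$ and the other is within distance $r$ of $V_{\le D}$. This proves the claim.

By (T1), and because deleting an edge only shrinks balls, $g'=g-f$ is again in $\mathcal A$. The three graphs obtained from $g'$ by inserting $f$ with one of the three types have total probability $\P(\bg=g')\,\bl/(n-\bl)$. Hence
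\[
\P(\mathcal A\setminus\ce_1)\le\sum_{g'\in\mathcal A}\P(\bg=g')\,|F(g')|\,\frac{\bl}{n-\bl}
\le\frac{2\bl Km^2}{n-\bl}\,\P(v\in V_d).
\]
Now divide by $\P(v\in V_d)$. \qed

\subsection{Proof of Lemma~\ref{lem:E2}}

We use Lemma~\ref{lem:weight} for the red graph, with $h=l-1$. Fix $u\ne1$ and $x\ne w$, and write $\tct=\tct^{\setminus w}_{x,l-1}$. Fix vertex-disjoint labeled trees $t$ and $\tilde t$ of depth at most $l-1$, rooted at $u$ and $x$. Consider the event
\[
\mathcal B(t,\tilde t)=\ce_0\cap\{u\in V_{\le\dmax+1},\ \ct_{u,l-1}=t,\ \tct=\tilde t\}.
\]
It is empty unless $1\notin V(t)$ and both trees have at most $m$ vertices, so assume this. Let $R$ be the set of vertices that can be reached from $1$ by a red path of length at most $D$ avoiding $V(t)$. Put $S=R\cup V(t)\cup V(\tilde t)$.

On $\mathcal B(t,\tilde t)$ we have $|S|\le3K$, because $R\subseteq V_{\le D}$. Moreover, $\cc(t,S)$ occurs. To see this, let $z\notin V(t)$ be a red neighbor of an inner vertex of $t$. The depth of $z$ in $\ct$ exceeds that of $u$ by at most $l-1$. So $z\in V_{\le D}$, and $z$ is not a descendant of $u$, since otherwise it would be in $t$. The path of $\ct$ from $1$ to $z$ therefore avoids $V(t)$, and $z\in R$.

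Now reveal all pairs that meet $V(\tilde t)$ or avoid $V(t)$. This determines $S$ and, by (T2), whether $\tct=\tilde t$. The event $\cc(t,S)$ concerns pairs inside $V(t)$ and pairs between $V(t)$ and $[n]\setminus S$, and none of these has been revealed. Lemma~\ref{lem:weight}(b) thus gives
\[
\P(\mathcal B(t,\tilde t))\le2\,W(t)\,\P(\tct=\tilde t).
\]
For each $\tilde t$, the trees $t$ such that $(t,\tilde t)$ passes have total weight at most $1/\theta$, by Lemma~\ref{lem:weight}(a) and~\eqref{eq:markov}. The sum of $\P(\mathcal B(t,\tilde t))$ over all disjoint passing pairs is therefore at most $2/\theta$. There are at most $n^3$ triples $(u,x,w)$. Finally, $c>1$ gives $\log\theta=\exp(\Omega(\sqrt{\log n}))=\omega(\log n)$. \qed

\section{Proof of Proposition~\ref{prop:include}}

\subsection{Step 1: The recursion on Galton--Watson trees}

We define \emph{$j$-good} vertices of a colored rooted tree $H$. No vertex is $(-1)$-good. For $j\ge0$, give a vertex $z$ the score
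\[
\sigma_j(z)=\begin{cases}
2&\text{if $z$ is $(j-1)$-good},\\
1&\text{if $z$ is not $(j-1)$-good and $(H^\red_{z,l-1},H^\blue_{z,l-1})$ passes},\\
0&\text{otherwise}.
\end{cases}
\]
A vertex $y$ is $j$-good if the scores $\sigma_j$ of its children along shared edges add up to at least $3$. This depends only on the $j+l$ levels below $y$.

\begin{lemma}\label{lem:recursion}
For every $j\ge-1$, the root of $\Gamma$ is $j$-good with probability at least $p_j$.
\end{lemma}

\begin{proof}
The case $j=-1$ is trivial. Let $j\ge0$. The root has $\poi(c)$ children along shared edges, and their subtrees are independent copies of $\Gamma$. Their scores are thus independent and identically distributed. By induction, a score equals $2$ with probability at least $p_{j-1}$. By Fact~\ref{fact:power} with $\xi_h=1/h$, and since $l-1\le\log n$, a score is at least $1$ with probability at least $\beta$. The scores therefore dominate variables that equal $2$ with probability $p_{j-1}$, equal $1$ with probability $\beta-p_{j-1}$, and vanish otherwise. By Poisson thinning, the sum of these variables is distributed as $2Y+Z$ in the definition of $p_j$.
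\end{proof}

\subsection{Step 2: The tree below $v$}

Let $h=d'+l$, so that $h\le r$ and $d+h\le D$. On $\ce_1\cap\{v\in V_d\}$, the set $N(v,h)$ induces a colored tree. Root it at $v$ and, if $d\ge1$, remove the branch that contains the parent of $v$ in $\ct$. Call the result $H$.

\begin{lemma}\label{lem:below}
On $\ce_1\cap\{v\in V_d\}$ the following hold.
\begin{itemize}
\item[(a)] $V(H)\cap V_{\le d}=\{v\}$, and the inner vertices of $H$ have all their neighbors in $V(H)\cup V_{\le d}$.
\item[(b)] If $v$ is $d'$-good in $H$, then $v\in\cm_v$.
\end{itemize}
\end{lemma}

\begin{proof}
By part (b) of $\ce_1$, a path of $H$ from $v$ to a vertex of $V_{\le D}$ is a path of $\ct$. It avoids the parent of $v$, so it descends in $\ct$. This gives the first assertion of (a). For the second, the neighbors of an inner vertex lie in $N(v,h)$, and the only edge of that tree that leaves $H$ joins $v$ to its parent.

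A red path of $H$ from $v$ ends in $V_{\le d+h}\subseteq V_{\le D}$, so it descends in $\ct$. Conversely, a descending path of $\ct$ from $v$ of length at most $h$ is a red path of $H$. Thus $H^\red_{v,h}=\ct_{v,h}$.

Let $y$ be a vertex of depth at most $d'$ in $H$ whose path to $v$ consists of shared edges, and let $z$ be a child of $y$ along a shared edge. Then $z$ is a child of $y$ in $\ct$ and a neighbor of $y$ in $\cg_2$, and
\[
\ct_{z,l-1}=H^\red_{z,l-1},\qquad \tct^{\setminus y}_{z,l-1}=H^\blue_{z,l-1}.
\]
The second equality holds because a path from $z$ of length at most $l-1$ stays in $N(v,h)$, and descends in $H$ if it avoids $y$.

We show by induction on $j=0,\dots,d'$ that if such a vertex $y$ has depth $d'-j$ in $H$ and is $j$-good, then the upward pass adds $y$ to $\cm_y$. The pass does visit $y$, since its depth in $\ct$ is at most $d+d'\le\dmax$. A child $z$ with $\sigma_j(z)=2$ gives a strong witness $(z,z)$ for $(y,y)$, by induction. A child with $\sigma_j(z)=1$ gives a weak witness, by the two equalities above. So the total value is at least $3$. The case $j=d'$ is (b).
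\end{proof}

\subsection{Step 3: A union bound over the failing trees}

We use Lemma~\ref{lem:weight} for $\bg$, with root $v$ and depth $h$. Condition on $\ct_{1,d}=\tau$, where $v$ has depth $d$ in $\tau$. We claim that
\begin{equation}\label{eq:fail}
\P\big(\ce_0\cap\ce_1\cap\{v\notin\cm_v\}\mid\ct_{1,d}=\tau\big)\le(1+O(n^{-\eta}))(1-p_{d'}).
\end{equation}
We may assume $|V(\tau)|\le K$, since otherwise $\ce_0$ fails. By Lemma~\ref{lem:below}, the event in~\eqref{eq:fail} implies $\cc(t,V(t)\cup V(\tau))$ for some colored tree $t$, namely $H$, that has at most $m$ vertices, meets $\tau$ only in $v$, and has a root that is not $d'$-good.

For each such $t$, the event $\cc(t,V(t)\cup V(\tau))$ involves no pair that contains a vertex of $\tau$ of depth less than $d$. By (T2) it is independent of the conditioning. Its conditional probability is therefore at most $(1+O(n^{-\eta}))W(t)$, by Lemma~\ref{lem:weight}(b). These trees have total weight at most $1-p_{d'}$, by Lemmas~\ref{lem:weight}(a) and~\ref{lem:recursion}. This proves~\eqref{eq:fail}.

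Averaging over $\tau$ and applying Lemmas~\ref{lem:size} and~\ref{lem:E1}, we get $\P_*(v\notin\cm_v)\le1-p_{d'}+O(n^{-\eta})$. \qed

\section{Properties of Sparse Erd\H os--R\'enyi Random Graphs}\label{app:ER}

\subsection{Proof of Lemma~\ref{lem:size}}

Fix constants $1<\mu<\nu$, and choose $\gamma_0>0$ such that $\mu(e^\gamma-1)\le\nu\gamma$ for $0\le\gamma\le\gamma_0$. In $\mathrm{ER}(n,\mu/n)$, let $Z_k$ be the number of vertices at distance $k$ from a given vertex. Given the layers up to distance $k$, the variable $Z_{k+1}$ is dominated by $\mathrm{Binom}(nZ_k,\mu/n)$. Hence $\E e^{\gamma Z_{k+1}}\le\E e^{\nu\gamma Z_k}$ for $0\le\gamma\le\gamma_0$, and by induction $\E\exp(\gamma_0\nu^{-k}Z_k)\le e^{\gamma_0}$. Markov's inequality gives
\[
\P(Z_k>\nu^k\log^2n)\le e^{\gamma_0(1-\log^2n)}.
\]
Take a union bound over the $n$ centers and all $k<n$. With probability $1-n^{-\omega(1)}$, for every $k$, every ball of radius $k$ has at most $(k+1)\nu^k\log^2n$ vertices.

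For $\bg$, take $\nu=2\bl$ and $k=2r=o(\log n)$. The bound is $n^{o(1)}\le m$. For the red graph, take $\nu=a^{1+\delta}$ with $\delta=(\eps-\eta)/6$, and $k=D$. Since $a^D\le n^{1-\eps+o(1)}$, the bound is at most $n^{1-\eps+\delta+o(1)}\le K$. Thus $\P(\ce_0^c)\le n^{-\omega(1)}$.

If $d=0$, then $\P(v\in V_d)=1$. If $d\ge1$, then $v\in V_d$ whenever the red component of $1$ is a path of length $d$ from $1$ to $v$. There are at least $(n/2)^{d-1}$ such paths, and the corresponding events are disjoint. Since $d=O(\log n)$,
\[
\P(v\in V_d)\ge(n/2)^{d-1}(a/n)^d(1-a/n)^{(d+1)n}\ge n^{-1}e^{-O(d)}\ge n^{-O(1)}.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:weight}}

(a) Give the root of the Galton--Watson tree the label $u$, and give every other vertex an independent uniform label in $[n]$. By Poisson thinning, at each vertex of depth less than $h$, the numbers of children with edge type $i$ and label $y$ are independent $\poi(\mu_i/n)$ variables. The labeled tree equals $t$ exactly when, at every inner vertex of $t$, these numbers are $1$ for the children prescribed by $t$ and $0$ otherwise. This has probability $W(t)$. The events for different $t$ are disjoint, and (a) follows.

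(b) Let $t$ have $k\le m$ inner vertices. The event $\cc(t,S)$ prescribes the edges of $t$ and forbids $k(n-|S|)$ other pairs. Therefore
\[
\P(\cc(t,S))=W(t)\,e^{\mu k}(1-\mu/n)^{k(n-|S|)}\le W(t)\,e^{\mu k|S|/n}\le W(t)\,e^{3\mu Km/n},
\]
and $Km/n\le n^{-\eta}$. \qed

\end{document}
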